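# Optimal Estimation for General Linear Processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper determines how accurately the mean and the dependence parameters of a stationary linear process can be estimated when the innovations are not Gaussian. The memory parameter may take any value $d<1/2$. We prove local asymptotic normality (LAN) for the exact likelihood, jointly in the mean, the dependence parameters and the innovation density. Let $J$ be the standardized Fisher information of the innovations. If their density is known, the optimal variance for the mean is that of Adenstedt's best linear unbiased estimator (BLUE) divided by
$$J\,\bigl|\Gamma(1-d+i\tau)/\Gamma(1-d)\bigr|^4,\qquad \sinh^2\pi\tau=(J-1)\sin^2\pi d .$$
We also find the bound for an unknown density in closed form, and we construct an estimator of all parameters that attains it. This estimator has a strictly smaller asymptotic variance than the BLUE unless $d=0$ or the innovations are Gaussian.

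## 1 Introduction

Fractional time series models are used wherever dependence decays slowly or sample paths are rough. They include the ARFIMA model (Granger and Joyeux, 1980; Hosking, 1981) and recent models of volatility (Gatheral et al., 2018). Their spectral densities behave like $|\omega|^{-2d}$ at the origin. The mean is their most delicate parameter: its estimation rate $n^{1/2-d}$ depends on the memory, and long-horizon forecasts revert to it.

The Gaussian theory is well developed. Adenstedt (1974) found the asymptotic variance of the BLUE; see Ginovyan (2026) for a survey. Dahlhaus (1989) and Lieberman et al. (2012) studied maximum likelihood, and Cohen et al. (2013) and Chong and Mies (2025) proved LAN for centered processes. Takabatake, Yu and Zhang (2025), henceforth TYZ, included the mean and showed that the exact maximum likelihood estimator (MLE) attains Adenstedt's variance and is efficient.

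Without Gaussianity, the classical results suggest that little can be gained. Under long memory the sample mean loses at most about 2% against the BLUE (Samarov and Taqqu, 1988). Robust M-estimators are equivalent to the sample mean to first order (Beran, 1991; Koul and Surgailis, 1997).

The theory of adaptive estimation suggests instead a gain by the factor $J$. It was developed for ARMA models by Kreiss (1987) and Drost et al. (1997). The closest work on fractional models is that of Hallin et al. (1999) and Robinson (2005). This theory rests on a conditional likelihood, in which the innovations before the sample are given or set to zero. For a stationary fractional process, however, those innovations are unobserved, and they affect the estimation of the mean at first order. The exact likelihood integrates over infinitely many of them and has no usable formula.

We show that the true gain lies between these two answers. The key fact is that the sample sees the earlier innovations only through a few smooth averages, so they act as if they were Gaussian. The innovations inside the sample act as Gaussian noise whose variance is divided by $J$. The resulting quadratic problem can be solved exactly.

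The paper makes three contributions.

1. We prove LAN for the exact experiment under long memory, short memory, anti-persistence and noninvertibility. The LAN theorem of TYZ is the case $J=1$.
2. We obtain the efficiency bounds for known, symmetric and unknown innovation densities in closed form. To our knowledge, none was previously available for the mean of a stationary non-Gaussian process with fractional $d$.
3. We construct an estimator that attains the bound without knowing the density or the memory.

Section 2 states the results. Section 3 gives examples, Section 4 evaluates the gains numerically, and Section 5 concludes. Appendix A proves the theorems, using lemmas proved in Appendix B.

## 2 Efficient Estimation and Asymptotic Properties

### 2.1 Notation and Assumptions

We observe $\mathbf X=(X_1,\dots,X_n)^\top$ from
$$X_t=\mu+\sum_{j\ge0}\psi_j(\xi)\,\epsilon_{t-j},\tag{1}$$
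where the $\epsilon_t$ are i.i.d. with density $g$. The filter $\psi_\xi(z)=\sum_j\psi_j(\xi)z^j$ is an outer function in the Hardy space $H^2$, with real coefficients and $\psi_0=1$. Thus (1) is the Wold representation. Put $f_\xi(\omega)=|\psi_\xi(e^{i\omega})|^2$, so that $\int\log f_\xi=0$.

Integrals over frequency and the norms $\|\cdot\|_q$ refer to $d\omega/2\pi$ on $[-\pi,\pi]$. We write $|\cdot|$ for the Euclidean norm and $\|\cdot\|_{HS}$ for the Hilbert–Schmidt norm. The true $\xi$ is interior to a compact set $\Xi\subset\mathbb R^p$, and $\vartheta=(\xi^\top,\mu)^\top$.

**Assumption 1.** The following hold for $\xi$ in a neighborhood of $\Xi$.

1. $f_\xi(\omega)=c(\xi)|\omega|^{-2d(\xi)}e^{v_\xi(\omega)}$ with $c(\xi)>0$ and $d(\xi)<1/2$. The function $v_\xi$ is bounded and tends to $0$ at the origin. Elsewhere it is continuously differentiable, with $v_\xi'(\omega)=O(|\omega|^{-1-\iota})$ for every $\iota>0$.
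2. For every $q<\infty$, the map $\xi\mapsto\log f_\xi$ is continuously differentiable in $L^q$. The ratios $f_{\xi'}/f_\xi$ and $f_\xi/f_{\xi'}$ are bounded in $L^q$ for $\xi'$ near $\xi$.
3. The map $\xi\mapsto f_\xi$ is injective, and $\mathcal F(\xi)=\frac12\int\partial_\xi\log f_\xi\,\partial_\xi\log f_\xi^\top$ is invertible.

Assumptions 1–3 of TYZ imply Assumption 1 on compact subsets of their parameter space, once the spectral density is divided by its geometric mean. Indeed, their bounds make the parameter derivatives of $\log f_\xi$ of order $|\omega|^{-\iota}$ for every $\iota>0$.

**Assumption 2.** The density $g$ is absolutely continuous and has mean zero. With $\phi=-g'/g$,
$$\int\{x^4+(1+x^2)\phi(x)^2\}\,g(x)\,dx<\infty.\tag{2}$$

Put
$$\sigma^2=\mathbb E\epsilon^2,\qquad I=\mathbb E\phi(\epsilon)^2,\qquad J=\sigma^2I,\qquad \lambda=1-1/J,\qquad \chi(x)=\phi(x)/I-x .$$
Integration by parts gives $\mathbb E[\phi U]=\mathbb EU'$ for Lipschitz $U$. Hence $\mathbb E\chi=\mathbb E[\chi\phi]=0$ and $\mathbb E\chi^2=\sigma^2\lambda$. In particular $J\ge1$, with equality only for Gaussian $g$.

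A *regular path* is a family $g_s$ of densities satisfying Assumption 2, with the integral (2) bounded in $s$, such that $\sqrt{g_s}=\sqrt g\,(1+s\eta/2)+o(s)$ in $L^2$. Its score $\eta$ lies in
$$\mathcal T=\{\eta\in L^2(g):\mathbb E\eta=\mathbb E[\epsilon\eta]=0\}.$$
Changes of scale are regular paths. So is $g(1+s\eta)$ for $\eta$ in the dense subspace $\mathcal T_0=\mathcal T\cap C_b^1$.

Let $A=(\psi_{t-j})_{1\le t\le n,\ j\le n}$, so that $\mathbf X=\mu\mathbf 1+A\epsilon$. Let $\Psi$ be the square block of $A$ with $j\ge1$, and define
$$\Sigma=AA^\top,\qquad \Omega=\Sigma-\lambda\Psi\Psi^\top,\qquad \Omega^*=\Omega+\lambda n^{-1}\Psi\mathbf 1\mathbf 1^\top\Psi^\top .$$
Up to the factor $\sigma^2$, $\Omega$ is the covariance that $\mathbf X$ would have if the variances of $\epsilon_1,\dots,\epsilon_n$ were divided by $J$. Finally, let $\kappa_k$ be the $k$th Fourier coefficient of $\partial_\xi\log f_\xi$, and put
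$$Z_t=\sum_{k\ge1}\kappa_k\epsilon_{t-k},\qquad \nu_n=c(\xi)^{1/2}n^{d-1/2}.$$
Note that $\sum_{k\ge1}\kappa_k\kappa_k^\top=\mathcal F$.

### 2.2 LAN Property and Efficiency Bounds

Define $\tau\ge0$ by $\sinh\pi\tau=\sqrt{J-1}\,|\sin\pi d|$, and set
$$\alpha=\frac{|\Gamma(1-d+i\tau)|^2}{\Gamma(1-d)\Gamma(1-2d)},\qquad \beta=\frac{|\Gamma(1+i\tau)|^2}{\Gamma(1-d)\Gamma(1+d)},\qquad M=J\begin{pmatrix}\frac{\alpha^2}{1-2d}&\frac{\alpha\beta}{1-d}\\[2pt] \frac{\alpha\beta}{1-d}&\beta^2\end{pmatrix}.$$
For $(u,h,\eta)\in\mathbb R^p\times\mathbb R\times\mathcal T$, write $\eta=\eta_0+b\sigma\phi$ with $\mathbb E[\eta_0\phi]=0$. With $w=\Omega^{-1}(h\nu_n\mathbf 1+bn^{-1/2}\Psi\mathbf 1)$, define
$$\Delta_n(u,h,\eta)=\frac1{\sqrt n}\sum_{t=1}^n\{\phi(\epsilon_t)u^\top Z_t+\eta_0(\epsilon_t)\}+\frac1\sigma\Bigl\{w^\top(\mathbf X-\mu\mathbf 1)+\sum_{t=1}^n(\Psi^\top w)_t\,\chi(\epsilon_t)\Bigr\},$$
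$$\mathcal Q(u,h,\eta)=J\,u^\top\mathcal Fu+\mathbb E\eta_0^2+(h,b)M(h,b)^\top .$$
Let $\mathbb P^n_{\xi,\mu,g}$ be the law of $\mathbf X$.

**Theorem 2.1 (LAN).** *Under Assumptions 1 and 2, for every regular path with score $\eta$,*
$$\log\frac{d\mathbb P^n_{\xi+u/\sqrt n,\ \mu+\sigma\nu_nh,\ g_{1/\sqrt n}}}{d\mathbb P^n_{\xi,\mu,g}}(\mathbf X)=\Delta_n(u,h,\eta)-\tfrac12\mathcal Q(u,h,\eta)+o_{\mathbb P}(1),$$
*and $\Delta_n(u,h,\eta)\Rightarrow\mathcal N(0,\mathcal Q(u,h,\eta))$, under the true parameter.*

The central sequence is written with innovations, but the proof shows that it equals a function of $\mathbf X$ up to $o_{\mathbb P}(1)$.

The BLUE has asymptotic variance $\sigma^2\nu_n^2/\mathcal I_0$, where
$$\mathcal I_0=\frac{\Gamma(1-d)^2}{\Gamma(1-2d)\Gamma(2-2d)}$$
is Adenstedt's constant. The gains over the BLUE are
$$R=J\left|\frac{\Gamma(1-d+i\tau)}{\Gamma(1-d)}\right|^4,\qquad R^*=R\,\frac{1+\tau^2/(1-d)^2}{1+\tau^2/d^2},\tag{3}$$
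where $\tau^2/d^2$ means $J-1$ when $d=0$. Put $D_n=\mathrm{diag}(n^{-1/2}\mathrm{Id}_p,\ \sigma\nu_n)$ and
$$V=\mathrm{diag}\bigl((J\mathcal F)^{-1},(\mathcal I_0R)^{-1}\bigr),\qquad V^*=\mathrm{diag}\bigl((J\mathcal F)^{-1},(\mathcal I_0R^*)^{-1}\bigr).$$

**Theorem 2.2 (Efficiency bounds).** *Suppose Assumptions 1 and 2 hold and $g$ is unknown. For every regular estimator $T_n$, the limit law of $D_n^{-1}(T_n-\vartheta)$ has $\mathcal N(0,V^*)$ as a convolution factor. For every estimator and every nonnegative, symmetric, lower semicontinuous, quasi-convex loss $\ell$,*
$$\sup_{S}\liminf_{n\to\infty}\max_{(u,h,\eta)\in S}\mathbb E_{\vartheta_n,\,g(1+\eta/\sqrt n)}\,\ell\bigl(D_n^{-1}(T_n-\vartheta_n)\bigr)\ge\mathbb E\,\ell\bigl(\mathcal N(0,V^*)\bigr).$$
*Here $\vartheta_n=\vartheta+D_n(u^\top,h)^\top$, and $S$ ranges over finite subsets of $\mathbb R^p\times\mathbb R\times\mathcal T_0$. If $g$ is known ($\eta=0$), or known to be symmetric ($\eta$ even), the same statements hold with $V$ in place of $V^*$.*

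**Corollary 2.3.** *Let $J>1$.*

1. *If $d$ is not an integer, then $1<R^*<R<J$, and*
$$R=\prod_{k\ge0}\frac{1+\tau^2/(k+d)^2}{1+\tau^2/(k+1-d)^2},\qquad R^*=\prod_{k\ge1}\frac{1+\tau^2/(k+d)^2}{1+\tau^2/(k+1-d)^2}.$$
*As $J\to\infty$,*
$$R\sim\frac{\pi^2}{\Gamma(1-d)^4\sin^2\pi d}\Bigl(\frac{\log J}{2\pi}\Bigr)^{2-4d},\qquad R^*\sim\frac{d^2}{(1-d)^2}\,R .$$
2. *If $d=0$, then $R=J$ and $R^*=1$. If $d$ is a negative integer, then $R=R^*=J$.*

Ignorance of the density therefore removes exactly the first factor of the product. For fractional $d$, the gain is unbounded in $J$, but it grows only like a power of $\log J$.

### 2.3 The Adaptive Estimator and Its Efficiency

Let $m=\lfloor\log n\rfloor$. The estimator is built in three steps. It may be defined arbitrarily on the event, of vanishing probability, that a step is undefined.

**Step 1: preliminary estimates.** Let $\hat\varrho_k$ be the uncentered sample autocorrelations of $X_t-X_{t-1}$, set to zero at unavailable lags. Let $\varrho_k(\xi)$ be their population values. Minimize $\sum_{k\ge1}2^{-k}\{\hat\varrho_k-\varrho_k(\xi)\}^2$ over $\Xi$, and round the minimizer to the grid $n^{-1/2}\mathbb Z^p$ to obtain $\tilde\xi$.

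Let $\tilde\mu$ be the generalized least squares mean at $\tilde\xi$, rounded to a multiple of $(\mathbf 1^\top\Sigma_{\tilde\xi}^{-1}\mathbf 1)^{-1/2}$. Let $e_t$ be the error of the best linear predictor of $X_t$ from $X_1,\dots,X_{t-1}$, computed at $(\tilde\xi,\tilde\mu)$. Put $\hat\sigma^2=n^{-1}\sum e_t^2$.

**Step 2: the score.** Enumerate the functions $\sin(qx)/(1+q^2)$ and $\cos(qx)/(1+q^2)$, for rational $q>0$, as $U_1,U_2,\dots$. Let $\mathbf U=(U_1,\dots,U_m)^\top$. Denote by $\bar{\mathbf U}$ and $\hat{\mathbf V}$ the sample mean and sample covariance of $\mathbf U(e_t)$. Put
$$\hat{\mathbf c}=(\hat{\mathbf V}+m^{-1}\mathrm{Id})^{-1}\frac1n\sum_t\mathbf U'(e_t),\qquad \hat\phi=\hat{\mathbf c}^\top(\mathbf U-\bar{\mathbf U}),\qquad \hat I=\frac1n\sum_t\hat\phi'(e_t).$$
Let $\hat\chi(x)=\hat\phi(x)/\hat I-x$ and $\hat J=\max(1,\hat\sigma^2\hat I)$. Let $\hat\lambda$ be $1-1/\hat J$ rounded down to a multiple of $1/m$.

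**Step 3: the update.** Evaluate all matrices at $(\tilde\xi,\hat\lambda)$, and put
$$\hat w=\frac{\Omega^{*-1}\mathbf 1}{\mathbf 1^\top\Omega^{*-1}\mathbf 1}.$$
Truncate the entries of $\Psi^\top\hat w$ at $\pm n^{-1/4}(\hat w^\top\Sigma\hat w)^{1/2}$, subtract their average, and call the result $\hat y$. Define
$$\hat\mu=\hat w^\top\mathbf X+\sum_{t=1}^n\hat y_t\,\hat\chi(e_t),\qquad \hat\xi=\tilde\xi+\{\hat J\mathcal F(\tilde\xi)\}^{-1}\frac1n\sum_{k=1}^m\kappa_k(\tilde\xi)\sum_{t=k+1}^n\hat\phi(e_t)e_{t-k}.\tag{4}$$

When $g$ is known or symmetric, we use a *restricted version*. It replaces $\Omega^*$ by $\Omega$, does not center $\hat y$, and replaces $\bar{\mathbf U}$ by the known value $\mathbb E\mathbf U(\epsilon)$. In the symmetric case it uses only the sines, so this value is zero.

**Theorem 2.4 (Efficiency).** *Under Assumptions 1 and 2, the estimator $\hat\vartheta=(\hat\xi^\top,\hat\mu)^\top$ is regular, and*
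$$D_n^{-1}(\hat\vartheta-\vartheta)\Rightarrow\mathcal N(0,V^*).$$
*It therefore attains the bound of Theorem 2.2 for every bounded continuous loss. When $g$ is known or symmetric, the restricted version has the same properties with $V$.*

**Remark 2.1.** Rounding is Le Cam's discretization device. Series estimation of a score by integration by parts goes back to Beran (1976) and was used by Robinson (2005); penalized versions appear in Cox (1985). What is new in (4) is the choice of the weights $\hat w$ and $\hat y$.

### 2.4 Comparison with the BLUE and the Conditional Likelihood

When $J=1$, we have $\chi=0$ and $R=R^*=1$. Theorem 2.1, applied to the scale path, then gives the LAN property of TYZ. Theorem 2.4 shows that nothing is lost asymptotically by not assuming Gaussianity.

When $J>1$, the gain $R^*$ has a simple source. A change in the unknown density can imitate a constant shift of the innovations in the nonlinear term of (4). For this reason the weights $\hat y$ must sum to zero. But the mean enters the whitened observations through a profile proportional to $t^{-d}$. This profile is constant only when $d=0$, and otherwise part of the nonlinear information survives.

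The conditional likelihood overstates the information in a stationary sample. In the ARFIMA$(0,d,0)$ model with known past innovations, the normalized information for the mean is $J/\{(1-2d)\Gamma(1-d)^2\}$. The exact information $\mathcal I_0R$ is this number multiplied by
$$|\Gamma(1-d+i\tau)|^4/\Gamma(1-2d)^2 .$$
By log-convexity of $\Gamma$, the multiplier is less than one for every $d\ne0$. For fractional $d$ it tends to zero as $J\to\infty$.

## 3 Examples

### 3.1 ARFIMA Processes

Let $\psi_\xi(z)=(1-z)^{-d}P_1(z)/P_2(z)$. Here $P_1$ and $P_2$ are coprime polynomials of the stated orders, equal to one at zero, with no zeros in the closed unit disc. Assumption 1 holds on compact parameter sets with $d<1/2$, and $c(\xi)=P_1(1)^2/P_2(1)^2$. The noninvertible range $d\le-1/2$ is included.

The case $X_t=\mu+\epsilon_t-\epsilon_{t-1}$ provides a check. The partial sums follow a linear regression on time, with slope $\mu$ and intercept $-\epsilon_0$. The efficient variance of a regression slope is $12/(In^3)$, whether or not $g$ is known. This agrees with $\mathcal I_0=1/12$ and $R=R^*=J$ at $d=-1$.

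### 3.2 Fractional Noise and Fractional Ornstein–Uhlenbeck Spectra

Take the Wold filter of fractional Gaussian noise with Hurst index $H$, and drive it with non-Gaussian innovations. Then $d=H-1/2$, so the BLUE can be improved for every $H\ne1/2$.

For the spectrum of a sampled fractional Ornstein–Uhlenbeck process, $d=\max(H-1/2,0)$. The results apply on identifiable compact parameter sets that avoid $H=1/2$. In the rough case $H<1/2$, the BLUE is efficient if $g$ is unrestricted, while symmetry of $g$ yields the full factor $J$. For $H>1/2$, the BLUE is inefficient in both cases.

## 4 Numerical Size of the Gains

The table evaluates formula (3); it is not a simulation. Each entry is the asymptotic variance of the BLUE divided by the optimal one. The Laplace density has $J=2$.

| | $d=-0.4$ | $d=-0.25$ | $d=0$ | $d=0.25$ | $d=0.4$ |
|---|---|---|---|---|---|
| $J=2$, known or symmetric $g$ | 1.73 | 1.80 | 2 | 1.61 | 1.22 |
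| $J=2$, unknown $g$ | 1.23 | 1.09 | 1 | 1.02 | 1.01 |
| $J=10$, known or symmetric $g$ | 5.36 | 5.94 | 10 | 3.61 | 1.66 |
| $J=10$, unknown $g$ | 2.09 | 1.47 | 1 | 1.09 | 1.05 |

Under long memory, most of the gain requires symmetry or knowledge of $g$. Under strong anti-persistence, a substantial gain requires neither.

## 5 Conclusion

We have found the efficiency bounds for the mean and the dependence parameters of a stationary linear process throughout the range $d<1/2$, and we have shown that they are attainable. The Gaussian bound for the mean remains optimal under an unknown density only when $d=0$ or the innovations are Gaussian.

The filter is parametric, and the innovations have finite Fisher information. The last part of Corollary 2.3(1) suggests that infinite information improves the rate only by logarithmic factors when $d$ is fractional, but we have not proved this. The tuning in Section 2.3 was chosen for the proofs, and its finite-sample performance remains to be studied.

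## A Appendix: Proof of Theorems

We take $\sigma=1$, so that $I=J$. The general case only changes the normalization. A bound containing $n^\iota$ holds for every $\iota>0$, and powers of $\log n$ are absorbed into it. We write TV for total variation distance.

Both $\Omega$ and $\Omega^*$ have the form $ADA^\top$ with $J^{-1}\mathrm{Id}\le D\le\mathrm{Id}$. We repeatedly use the fact that a dense subspace meets every closed affine subspace of finite codimension in a dense subset.

### A.1 The Limit of the Information

**Proposition A.1.** *Let $\mathbf m=h\nu_n\mathbf 1+bn^{-1/2}\Psi\mathbf 1$ and $w=\Omega^{-1}\mathbf m$. Then*
$$\mathbf m^\top\Omega^{-1}\mathbf m\to(h,b)M(h,b)^\top.$$
*For every $\delta>0$ there are vectors $w^\delta\in\mathbb R^n$ with*
$$\limsup_n|A^\top(w-w^\delta)|\le\delta,\qquad\|A^\top w^\delta\|_\infty=O(n^{-1/2}).$$

*Proof.* **Step 1: rescaling.** Put $\psi_n(x)=\psi(e^{ix/n})/(c^{1/2}n^d)$. Then $|\psi_n(x)|\le C|x|^{-d}$ for $|x|\le\pi n$. We claim that $\psi_n(x)\to(-ix)^{-d}$ locally in measure.

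Write $\psi(z)=c^{1/2}(1-z)^{-d}e^{F(z)}$. On the circle, $\operatorname{Re}F$ is bounded, even and tends to zero at the origin, and $\operatorname{Im}F$ is its conjugate function. Split $\operatorname{Re}F$ into an even part of supremum norm at most $\varepsilon$ and an even part that vanishes near the origin.

The conjugate of the second part is odd and continuous near zero. The conjugate of the first is odd and has BMO norm at most $C\varepsilon$. Its mean absolute value on any symmetric interval is therefore at most $C\varepsilon$. This proves the claim.

For any $w\in\mathbb R^n$, let $y=A^\top w$. Define the measure $W_n=\nu_n\sum_tw_t\delta_{t/n}$ and the step function $Y_n(s)=\sqrt n\,y_{\lceil ns\rceil}1_{\{s\le1\}}$. With Fourier kernel $e^{-isx}$,
$$\hat Y_n(x)=\hat W_n(x)\psi_n(x)\frac{e^{ix/n}-1}{ix/n},\qquad |y|^2=\|Y_n\|_{L^2}^2=\frac1{2\pi}\int_{|x|\le\pi n}|\hat W_n\psi_n|^2dx .$$
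Moreover, $2w^\top\mathbf m-w^\top\Omega w=\Upsilon(W_n,Y_n)$, where
$$\Upsilon(W,Y)=2h\hat W(0)+2b\int_0^1Y-\mathcal E(Y),\qquad \mathcal E(Y)=\int_{-\infty}^0Y^2+\frac1J\int_0^1Y^2 .$$
The maximum of this expression over $w$ is $\mathbf m^\top\Omega^{-1}\mathbf m$.

**Step 2: passage to the limit.** Call $(W,Y)$ *admissible* if $W$ is a real distribution supported in $[0,1]$, $Y\in L^2(\mathbb R)$, and $\hat Y=(-ix)^{-d}\hat W$. Let $\Upsilon^*$ be the supremum of $\Upsilon$ over admissible pairs with $W\in C_c^\infty(0,1)$.

This is also the supremum over all admissible pairs. Indeed, shrink the support of $W$ affinely to $[\varepsilon,1-\varepsilon]$ and mollify. The mass $\hat W(0)$ is unchanged, and $\hat W$ converges in $L^2(|x|^{-2d}dx)$ as $\varepsilon\to0$.

Lemma B.1(a) gives $|\hat W_n(x)|\le C|y|(1+|x|)^d$ for $|x|\le\pi n$. Taking $x=0$ shows that the maximizing vectors have $|y|=O(1)$. By periodicity of $\hat W_n$, their measures $W_n$ are bounded as tempered distributions.

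Along a subsequence, $W_n$ therefore converges to a distribution $W$ supported in $[0,1]$, $\hat W_n\to\hat W$ pointwise, and $Y_n\to Y$ weakly in $L^2$. Dominated convergence on bounded intervals shows that $(W,Y)$ is admissible. Weak lower semicontinuity of $\mathcal E$ gives $\limsup\mathbf m^\top\Omega^{-1}\mathbf m\le\Upsilon^*$.

Conversely, given $W\in C_c^\infty(0,1)$, take $w_t=W(t/n)/(n\nu_n)$. Poisson summation gives $\hat W_n\to\hat W$ and $|\hat W_n(x)|\le C_k(1+|x|)^{-k}$ on $|x|\le\pi n$, for every $k$. Hence $Y_n\to Y$ weakly and the norms converge, so the convergence is strong. Also,
$$\|y\|_\infty\le\frac1{2\pi\sqrt n}\int_{|x|\le\pi n}|\hat W_n\psi_n|\,dx=O(n^{-1/2}).$$
Thus $\mathbf m^\top\Omega^{-1}\mathbf m\to\Upsilon^*$.

To obtain $w^\delta$, apply this construction to a $W$ with $\Upsilon\ge\Upsilon^*-\delta^2/J$. Its objective value falls short of the maximum by exactly $(w-w^\delta)^\top\Omega(w-w^\delta)$, which is at least $J^{-1}|A^\top(w-w^\delta)|^2$.

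**Step 3: evaluation of $\Upsilon^*$.** We use a Mellin transform and a Wiener–Hopf factorization, as in the prediction theory of self-similar processes (Nuzman and Poor, 2000). For $W\in C_c^\infty(0,1)$, the function $Y$ is the Weyl fractional integral
$$Y(s)=\frac{(-1)^k}{\Gamma(d+k)}\int_s^\infty(t-s)^{d+k-1}W^{(k)}(t)\,dt,$$
where $k\ge0$ is any integer with $k>-d$. For $s<0$ it equals $\Gamma(d)^{-1}\int(t-s)^{d-1}W(t)\,dt$.

Put $N(z)=\int W(t)t^{z+d-1/2}dt$. The two beta integrals give
$$\int_0^\infty Y(s)s^{z-1/2}ds=\frac{\Gamma(\frac12+z)}{\Gamma(\frac12+d+z)}N(z),\qquad\operatorname{Re}z>-\tfrac12,$$
$$\int_0^\infty Y(-s)s^{z-1/2}ds=\frac{\sin\pi d}\pi\,\Gamma(\tfrac12+z)\Gamma(\tfrac12-d-z)N(z),\qquad-\tfrac12<\operatorname{Re}z<\tfrac12-d .$$
Both hold on the imaginary axis. By Plancherel's theorem and the reflection formula,
$$\mathcal E(Y)=\frac1{2\pi J}\int\bigl|N(ix)\Gamma(\tfrac12+ix)\Gamma(\tfrac12-d+ix)\bigr|^2\,\frac{|\cos\pi(d+ix)|^2+J\sin^2\pi d}{\pi^2}\,dx .$$
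The numerator of the last fraction is
$$\cosh^2\pi x+\sinh^2\pi\tau=\cosh\pi(x+\tau)\cosh\pi(x-\tau).$$
Since $\cosh\pi x=\pi/|\Gamma(\frac12+ix)|^2$, we obtain
$$\mathcal E(Y)=\frac1{2\pi J}\int|N(ix)G(ix)|^2dx,\qquad G(z)=\frac{\Gamma(\frac12+z)\,\Gamma(\frac12-d+z)}{\Gamma(\frac12+z+i\tau)\,\Gamma(\frac12+z-i\tau)} .$$

By Stirling's formula, $G(z)(1+z)^d$ and its reciprocal are bounded and analytic in the right half-plane. The functions $N$ are exactly the Laplace transforms of real functions in $C_c^\infty(0,\infty)$. Such functions are dense among the real elements of the Sobolev space of order $-d$ that are supported in $[0,\infty)$. Hence the products $NG$ are dense among the functions in the Hardy space of the half-plane that are real on the positive axis.

Finally,
$$\hat W(0)=N(\tfrac12-d)=\alpha\,(NG)(\tfrac12-d),\qquad\int_0^1Y=\frac{N(\frac12)}{\Gamma(1+d)}=\beta\,(NG)(\tfrac12).$$
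With the squared norm $(2\pi)^{-1}\int|\cdot|^2dx$, the Hardy space has reproducing kernel $1/(z+\bar z')$. Therefore
$$\Upsilon^*=J\Bigl\{\frac{h^2\alpha^2}{1-2d}+\frac{2hb\,\alpha\beta}{1-d}+b^2\beta^2\Bigr\}.\qquad\blacksquare$$

### A.2 Proof of Theorem 2.1

We replace the local alternative by a law on the innovations whose likelihood ratio is explicit and nearly observable.

Write $\xi_n=\xi+u/\sqrt n$ and $g_n=g_{1/\sqrt n}$. Fix $\delta\in(0,1)$. Constants denoted by $C$ do not depend on $\delta$. Make three choices.

- Take $w^\delta$ from Proposition A.1, and put $y=A^\top w^\delta$.
- Take $k_0$ such that $\kappa^\circ(z)=\sum_{k=1}^{k_0}u^\top\kappa_kz^k$ is within $\delta$ of $\sum_{k\ge1}u^\top\kappa_kz^k$ in $L^q$, with $q\ge2$ as in Lemma B.1(b).
- Take $\theta\in C_b^1$ with $\mathbb E\theta=0$, $\mathbb E[\epsilon\theta]=1$ and $\mathbb E(\theta-\epsilon)^2\le\delta^2$.

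Put $a_j=y_j$ for $j\le0$, and $a_t=y_t/J-b/\sqrt n$ for $1\le t\le n$. Then $|a|=O(1)$, $\|a\|_\infty=O(n^{-1/2})$, and
$$Aa=h\nu_n\mathbf 1+\Omega(w^\delta-w).\tag{5}$$
Let $T$ have entries $T_{t,t-k}=n^{-1/2}u^\top\kappa_k$ for $1\le k\le k_0$ and $k<t\le n$, and zeros elsewhere.

Define a law $\tilde{\mathbb P}_n$ for $(\zeta_j)_{j\le n}$ as follows. The $\zeta_j$ with $j\le0$ are independent, with densities $g(1+a_j\theta)$. For $t\ge1$,
$$\zeta_t=(T\zeta)_t+a_t+\epsilon_t',$$
where $(\epsilon_j')_{j\le n}$ is an independent i.i.d. sequence with density $g_n$.

**Step 1: the law of $\mu\mathbf 1+A\zeta$ is within $C\delta+o(1)$ of the local alternative in TV.** Let $Q=\Sigma^{-1/2}A$, with columns $q_j$, and let $B=Q(\mathrm{Id}-T)^{-1}$. Since $\|T\|_{op}=O(n^{-1/2})$, we have $BB^\top\ge\mathrm{Id}/2$ for large $n$. Under the alternative,
$$\Sigma^{-1/2}(\mathbf X-\mu\mathbf 1)=h\nu_n\Sigma^{-1/2}\mathbf 1+\Sigma^{-1/2}A_{\xi_n}\epsilon'$$
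in law. We compare this vector with $Ba+B\epsilon'$. By (5), the two means differ in norm by at most $\delta+o(1)$.

To compare the matrices, let $T'$ be the Toeplitz matrix of $n^{-1/2}\kappa^\circ$ on all indices $j\le n$. Lemma B.1(b,c,d) gives
$$\|\Sigma^{-1/2}A_{\xi_n}-Q(\mathrm{Id}+T')\|_{HS}\le C\delta+o(1),$$
$$\|Q(T'-T)\|_{HS}^2=O\Bigl(n^{-1}\sum_{j\le k_0}|q_j|^2\Bigr)=o(1).$$
Also $\|Q(\mathrm{Id}+T)-B\|_{HS}=O(\|T\|_{HS}\|T\|_{op})=o(1)$. By Lemma B.3, the two vectors are within $C\delta+o(1)$ in TV.

It remains to replace $\epsilon_j'+a_j$ by $\zeta_j$ for $j\le0$. These two variables both have mean $a_j$, and their TV distance is $O(n^{-1/2})$ uniformly in $j$. Their fourth moments and Fisher informations are uniformly bounded. The corresponding columns of $B$ are the $q_j$, and $\sum_{j\le0}|q_j|^2=O(n^\iota)$.

By Lemma B.4, the replacement costs $O(n^{\iota-1/8})$ in TV. It turns $B(a+\epsilon')$ into $Q\zeta$, as required.

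**Step 2: expansion of the surrogate likelihood.** The likelihood ratio of $\tilde{\mathbb P}_n$ with respect to the i.i.d. law is
$$\tilde L_n=\prod_{j\le0}\{1+a_j\theta(\epsilon_j)\}\prod_{t=1}^n\frac{g_n(\epsilon_t-s_t)}{g(\epsilon_t)},\qquad s_t=a_t+(T\epsilon)_t .$$
Since $\theta$ is bounded, the logarithm of the first product is
$$\sum_{j\le0}a_j\theta(\epsilon_j)-\tfrac12\mathbb E\theta^2\sum_{j\le0}a_j^2+o_{\mathbb P}(1).$$

For the second product, put $S_t=n^{-1/2}\eta(\epsilon_t)+s_t\phi(\epsilon_t)$. We use the following form of Lemma 1 of Swensen (1985). Suppose that:

- the martingale differences $S_t$ satisfy Lindeberg's condition, and $\sum\mathbb ES_t^2$ is bounded;
- their conditional variances have a sum that converges in probability to a constant $v$;
- the square roots of the conditional densities equal $\sqrt g\,(1+S_t/2)$, up to errors whose squared $L^2$ norms have expected sum $o(1)$.

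Then the log-likelihood ratio is $\sum S_t-v/2+o_{\mathbb P}(1)$, and $\sum S_t\Rightarrow\mathcal N(0,v)$.

Here the variables $\sqrt n\,s_t$ have bounded fourth moments and are $k_0$-dependent. This gives the first two conditions along any subsequence on which the variances converge. For the third, continuity of translation in $L^2$ gives
$$\bigl\|\sqrt{g_s(\cdot-x)}-\sqrt g\,\{1+(s\eta+x\phi)/2\}\bigr\|_{L^2}=o(|s|+|x|)$$
as $(s,x)\to0$. The left side is at most a constant times $|s|+|x|$ for all $x$, so dominated convergence applies.

The two products are independent. Hence $\log\tilde L_n=\Delta_n^\delta-\frac12\operatorname{Var}\Delta_n^\delta+o_{\mathbb P}(1)$, with the asymptotically normal variable
$$\Delta_n^\delta=\sum_{j\le0}y_j\theta(\epsilon_j)+\sum_{t=1}^n\Bigl\{\frac{y_t}J\phi(\epsilon_t)+\frac{\eta_0(\epsilon_t)}{\sqrt n}+(T\epsilon)_t\phi(\epsilon_t)\Bigr\}.$$

The last two terms in the definition of $\Delta_n$ sum to
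$$\sum_{j\le0}(A^\top w)_j\epsilon_j+\sum_{t\ge1}(A^\top w)_t\,\phi(\epsilon_t)/J .$$
This sum has variance $w^\top\Omega w$ and is uncorrelated with the other terms. It follows that $\limsup\mathbb E(\Delta_n^\delta-\Delta_n)^2\le C\delta^2$ and, by Proposition A.1, that $\operatorname{Var}\Delta_n\to\mathcal Q$. In particular $\Delta_n\Rightarrow\mathcal N(0,\mathcal Q)$. This part of the argument applies to every $\eta\in\mathcal T$.

**Step 3: $\Delta_n$ is nearly observable.** Both $\eta_0$ and $\chi$ are orthogonal to $1$ and $\phi$. They can therefore be approximated in $L^2(g)$ by functions $U\in C_b^2$ with $\mathbb EU=\mathbb EU'=0$.

Also approximate $\phi$ by a centered function in $C_b^2$, truncate $Z_t$ at a fixed lag, and replace $w$ by $w^\delta$. These changes can be made arbitrarily small in $L^2$ for large $n$.

Apply Lemma B.2 at the true $(\xi,\mu)$. It allows us to replace each remaining $\epsilon_t$ by the observable prediction error $e_t$, at a cost $o_{\mathbb P}(1)$. A diagonal argument yields statistics $T_n(\mathbf X)=\Delta_n+o_{\mathbb P}(1)$.

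**Step 4: conclusion.** Let $\delta\to0$ slowly enough with $n$. Then the TV distance in Step 1 tends to zero, and
$$\log\tilde L_n=T_n(\mathbf X)-\mathcal Q/2+o_{\mathbb P}(1).$$
The limit law of $\tilde L_n$ has mean one. Thus $\tilde L_n$ is uniformly integrable, and the singular part of $\tilde{\mathbb P}_n$ has vanishing mass.

Let $G_n(\mathbf X)$ be $\exp(T_n-\mathcal Q/2)$, truncated at a level that increases slowly enough. Then $\mathbb E|\tilde L_n-G_n|\to0$. Taking images under $\zeta\mapsto\mu\mathbf 1+A\zeta$ and using Step 1, we find that the exact likelihood ratio $L_n$ satisfies $\mathbb E|L_n-G_n|\to0$. Since $T_n$ is tight, the expansion of $\log L_n$ follows. $\blacksquare$

### A.3 Proof of Theorem 2.2 and Corollary 2.3

By Theorem 2.1, the local experiments indexed by the linear space $\mathbb R^p\times\mathbb R\times\mathcal T_0$ are asymptotically normal with squared norm $\mathcal Q$. We apply the convolution and local asymptotic minimax theorems (van der Vaart and Wellner, 1996, Theorems 3.11.2 and 3.11.5). They give the stated conclusions, with the information for $(u,h)$ equal to $\inf_\eta\mathcal Q(u,h,\eta)$.

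The $u$-block is $J\mathcal F$, and it is orthogonal to the rest. If $\eta=0$, or if $g$ and $\eta$ are even, then $b=0$. The information for $h$ is then $M_{11}=\mathcal I_0R$.

In general, $\mathbb E[\epsilon\eta]=0$ is equivalent to $\mathbb E[\eta_0\chi]=b$. If $J=1$, this forces $b=0$. Otherwise the least value of $\mathbb E\eta_0^2$ is $b^2/\lambda$, attained at $\eta_0=b\chi/\lambda$. Minimizing over $b$ at $h=1$ gives
$$b^*=-\frac{\lambda M_{12}}{1+\lambda M_{22}},\qquad\inf_\eta\mathcal Q(0,1,\eta)=M_{11}-\frac{\lambda M_{12}^2}{1+\lambda M_{22}} .\tag{6}$$
The reflection formula gives $\lambda M_{22}=(J-1)\beta^2=\tau^2/d^2$. Also $M_{12}^2=M_{11}M_{22}(1-2d)/(1-d)^2$. Substitution shows that the infimum in (6) is $\mathcal I_0R^*$.

For the corollary, let $d$ be non-integer. Euler's products give
$$J=\frac{|\sin\pi(d+i\tau)|^2}{\sin^2\pi d}=\prod_{k\in\mathbb Z}\Bigl(1+\frac{\tau^2}{(k+d)^2}\Bigr),\qquad\left|\frac{\Gamma(1-d)}{\Gamma(1-d+i\tau)}\right|^2=\prod_{k\ge0}\Bigl(1+\frac{\tau^2}{(k+1-d)^2}\Bigr).$$
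These yield the two product formulas and $R<J$. Each factor in those formulas exceeds one, because $|k+d|<k+1-d$.

The asymptotics follow from $|\Gamma(1-d+i\tau)|^2\sim2\pi\tau^{1-2d}e^{-\pi\tau}$ and $e^{2\pi\tau}\sim4J\sin^2\pi d$. For integer $d$, put $\tau=0$ in (3). $\blacksquare$

### A.4 Proof of Theorem 2.4

**Step 1: the preliminary estimates.** The differenced process has a bounded spectral density. Its sample autocovariance at lag $k$ therefore has variance at most $C/n$ and bias at most $C(k+1)/n$. Hence
$$\sum_k2^{-k}\{\hat\varrho_k-\varrho_k(\xi)\}^2=O_{\mathbb P}(1/n).$$
The map $\xi\mapsto(2^{-k/2}\varrho_k(\xi))_k\in\ell^2$ is differentiable. It is injective, because $\int\log f_\xi=0$. Its derivative is injective too: a null direction $u$ would make $u^\top\partial_\xi\log f_\xi$ constant, hence zero. Compactness now gives $\tilde\xi-\xi=O_{\mathbb P}(n^{-1/2})$.

Because of the rounding, $\tilde\xi$ lies with arbitrarily high probability in a nonrandom set of bounded cardinality. We may therefore treat it as a nonrandom sequence $\xi_n=\xi+O(n^{-1/2})$.

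By Lemma B.1(c) and Proposition A.1 with $J=1$, the generalized least squares mean at $\xi_n$ has error $O_{\mathbb P}(\nu_n)$. Its rounding mesh is of exact order $\nu_n$. We may thus also treat $\tilde\mu$ as a nonrandom sequence $\mu_n=\mu+O(\nu_n)$. Lemma B.2 then applies, with $e_t=\epsilon_t+r_t$ and $\mathbb E|r|^2=O(n^\iota)$.

**Step 2: the score.** Let $\mathbf c$ be the population version of $\hat{\mathbf c}$, and put
$$\phi_n=\mathbf c^\top(\mathbf U-\mathbb E\mathbf U),\qquad I_n=\mathbb E\phi_n',\qquad\chi_n(x)=\phi_n(x)/I_n-x .$$
Since $\mathbb E\mathbf U'=\mathbb E[\mathbf U\phi]$, the vector $\mathbf c$ minimizes $\mathbb E(\phi-\phi_n)^2+|\mathbf c|^2/m$. The $U_k$ and the constants span a dense subspace of $L^2(g)$. Hence $\phi_n\to\phi$, $I_n\to I$ and $\chi_n\to\chi$, with convergence of functions in $L^2(g)$.

We have $\mathbb E\chi_n=\mathbb E\chi_n'=0$, and $|\mathbf c|$ grows at most like a power of $m$. The $U_k$ and their first two derivatives are bounded by one, and $n^{-1}\sum|r_t|=O_{\mathbb P}(n^{\iota-1/2})$. Consequently,
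$$|\hat{\mathbf c}-\mathbf c|+|\bar{\mathbf U}-\mathbb E\mathbf U|+|\hat I-I_n|+|\hat\sigma^2-1|=O_{\mathbb P}(n^{\iota-1/2}).\tag{7}$$
With probability tending to one, $\hat\lambda$ takes one of at most two nonrandom values. We may treat it as a nonrandom sequence $\lambda_n\to\lambda$.

**Step 3: the dependence parameters.** Lemma B.2(ii) shows that $n^{-1/2}\sum_t\{U_j(e_t)-\mathbb EU_j\}e_{t-k}$ is $O(n^\iota)$ in $L^1$, uniformly in $j,k\le m$. The same bound holds for $n^{-1/2}\sum_te_{t-k}$. By (7), we may replace $\hat\phi$ by $\phi_n$ in the formula for $\hat\xi$.

Apply Lemma B.2(ii) to $\phi_n$. Then use Lemma B.1(c) and the convergence $(\kappa_k(\xi_n))_k\to(\kappa_k)_k$ in $\ell^2$. This gives
$$\frac1{\sqrt n}\sum_{k\le m}\kappa_k(\xi_n)\sum_{t>k}\hat\phi(e_t)e_{t-k}=\frac1{\sqrt n}\sum_t\phi(\epsilon_t)Z_t-J\mathcal F\sqrt n(\xi_n-\xi)+o_{\mathbb P}(1).$$
Therefore
$$\sqrt n(\hat\xi-\xi)=(J\mathcal F)^{-1}\frac1{\sqrt n}\sum_t\phi(\epsilon_t)Z_t+o_{\mathbb P}(1).\tag{8}$$

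**Step 4: the mean.** At the true parameter, put $w=\nu_n\Omega^{*-1}\mathbf 1$ and $y=\Psi^\top w$. Let $\bar y$ be the average of the entries of $y$. By the definition of $\Omega^*$,
$$\Omega w=\nu_n\mathbf 1+b_nn^{-1/2}\Psi\mathbf 1,\qquad b_n=-\lambda\sqrt n\,\bar y .$$
Proposition A.1 and (6) give $b_n\to b^*$ and $\nu_n\mathbf 1^\top w\to\mathcal I_0R^*$. With $\eta^*$ the minimizer in (6), it follows that
$$\Delta_n(0,1,\eta^*)=w^\top(\mathbf X-\mu\mathbf 1)+\sum_t(y_t-\bar y)\chi(\epsilon_t)+o_{\mathbb P}(1).\tag{9}$$

Let $w^\circ=w/\mathbf 1^\top w$. This vector minimizes $x^\top\Omega^*x$ subject to $\mathbf 1^\top x=1$. By Lemma B.1(c), the quadratic form at $(\xi_n,\lambda_n)$ is $1+o(1)$ times the true one, uniformly in $x$. Comparing the minima gives
$$|A^\top(\hat w-w^\circ)|=o(\nu_n),\qquad|A_{\xi_n}^\top\hat w-A^\top w^\circ|=o(\nu_n).$$

By Proposition A.1, $A^\top w^\circ/\nu_n$ is arbitrarily close in $\ell^2$ to vectors with entries $O(n^{-1/2})$. Truncation therefore changes $\Psi_{\xi_n}^\top\hat w$ by $o(\nu_n)$ in norm, and
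$$\Bigl|\hat y-\frac{y-\bar y\mathbf 1}{\mathbf 1^\top w}\Bigr|=o(\nu_n),\qquad\|\hat y\|_\infty=O(n^{-1/4}\nu_n).$$

Next, $\sum_t\hat y_t\{U_j(e_t)-\mathbb EU_j\}$ is $O(n^\iota\nu_n)$ in $L^1$, uniformly in $j$. Constants cancel because $\sum\hat y_t=0$. By (7), we may replace $\hat\chi$ by $\chi_n$ in the formula for $\hat\mu$.

Since $\mathbb E\chi_n'=0$, Lemma B.2(i) replaces $\chi_n(e_t)$ by $\chi_n(\epsilon_t)$ at a cost $O_{\mathbb P}(n^{\iota-1/4}\nu_n)$. A variance bound then replaces $\chi_n$ by $\chi$, and the estimated weights by the true ones. With (9), we obtain
$$\frac{\hat\mu-\mu}{\nu_n}=\frac{\Delta_n(0,1,\eta^*)}{\mathcal I_0R^*}+o_{\mathbb P}(1).\tag{10}$$

Equations (8) and (10) give the limit law. The direction $(0,1,\eta^*)$ is $\mathcal Q$-orthogonal to every $(u,0,\eta)$, so Le Cam's third lemma gives regularity.

For the restricted version, take $w=\nu_n\Omega^{-1}\mathbf 1$ and $\eta^*=0$, and omit $\bar y$. No centering constant is estimated, so no cancellation is needed. In the symmetric case $\phi$ is odd, and the sines span a dense subspace of the odd functions. The rest of the proof is unchanged. $\blacksquare$

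## B Some Useful Lemmas

### B.1 Estimates for the Filter

For $w\in\mathbb C^n$, let $\hat w(\omega)=\sum_tw_te^{-it\omega}$, and define
$$K_n(\omega)=\sup_{w\ne0}\frac{|\hat w(\omega)|^2}{\int|\hat w|^2f}.$$
Write $A[\gamma]$ for the matrix $A$ formed from the filter $\psi\gamma$. For $\xi_n=\xi+O(n^{-1/2})$, put
$$\gamma_n=\psi_{\xi_n}/\psi_\xi-1,\qquad\gamma_n^-=\psi_\xi/\psi_{\xi_n}-1 .$$

**Lemma B.1.**

*(a) $K_n(\omega)\le Cn(|\omega|+1/n)^{2d}$.*

*(b) For some $q<\infty$ and all $\gamma\in H^q$, we have $\|\Sigma^{-1/2}A[\gamma]\|_{HS}^2=\int|\gamma|^2fK_n\le Cn\|\gamma\|_q^2$.*

*(c) In every $L^q$ with $q<\infty$, both $\gamma_n$ and $-\gamma_n^-$ equal $(\xi_n-\xi)^\top\sum_{k\ge1}\kappa_kz^k+o(n^{-1/2})$. Moreover, $|(A_{\xi_n}-A)^\top w|\le Cn^{-1/4}|A^\top w|$ for all $w$.*

*(d) The columns $q_j$ of $\Sigma^{-1/2}A$ satisfy $\sum_{j\le0}|q_j|^2\le\log\det\Sigma=O(n^\iota)$.*

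*Proof.* (a) Mastroianni and Totik (2000) prove that, for a doubling weight $F$ and a trigonometric polynomial $P$ of degree at most $n$,
$$|P(\omega)|^2\int_{|x-\omega|\le1/n}F\le C\int|P|^2F,\tag{11}$$
where $C$ depends only on the doubling constant. The weight $f\asymp|\omega|^{-2d}$ is doubling, and (a) follows.

(b) The identity follows by summing $\int|\hat w|^2f|\gamma|^2$ over a $\Sigma$-orthonormal basis. By (a), $fK_n/n$ is bounded in $L^{1+\varepsilon}$ for some $\varepsilon>0$. Apply Hölder's inequality.

(c) The function $\log\psi_\xi$ is the Riesz projection of $\log f_\xi$, so it is differentiable in $L^q$ for $1<q<\infty$. The expansions follow from $|e^x-1-x|\le|x|^2\max(1,|e^x|)$ and Assumption 1(2). By the Cauchy–Schwarz inequality and (b),
$$|(A_{\xi_n}-A)^\top w|^2=\int|\hat w|^2f|\gamma_n|^2\le|A^\top w|^2\Bigl(\int|\gamma_n|^4fK_n\Bigr)^{1/2}\le Cn^{-1/2}|A^\top w|^2 .$$

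(d) The eigenvalues $s_i$ of $\Psi^\top\Sigma^{-1}\Psi$ lie in $(0,1]$, and their product is $1/\det\Sigma$. Hence $\sum_{j\le0}|q_j|^2=\sum_i(1-s_i)\le\log\det\Sigma$.

Let $\tilde f(\omega)=f(\max(|\omega|,1/n))$, with Toeplitz matrix $\tilde\Sigma$ and kernel $\tilde K_n$. These weights are doubling uniformly in $n$. Concavity of $\log\det$ and (11) give
$$\log\det\Sigma-\log\det\tilde\Sigma\le\int(f-\tilde f)\tilde K_n\le Cn^{1-2d}\int_{|\omega|<1/n}f=O(1).$$

Let $l_k$ be the Fourier coefficients of $\log\tilde f$. The strong Szegő inequality (see Simon, 2005) states that
$$\log\det\tilde\Sigma\le nl_0+\sum_{k\ge1}k|l_k|^2 .$$
Here $nl_0=n\int\log(\tilde f/f)=O(1)$. Assumption 1(1) gives $\|(\log\tilde f)'\|_1=O(n^\iota)$ and $\|(\log\tilde f)'\|_2^2=O(n^{1+\iota})$. Use the first bound for the terms with $k\le n$ and the second for those with $k>n$. The sum is $O(n^\iota)$. $\blacksquare$

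### B.2 Statistics of the Prediction Errors

For a twice differentiable $U$, put $\|U\|_*=|U(0)|+\|U'\|_\infty+\|U''\|_\infty$.

**Lemma B.2.** *Let $e_t$ be computed at nonrandom $\xi_n=\xi+O(n^{-1/2})$ and $\mu_n=\mu+O(\nu_n)$. Then $e_t=\epsilon_t+r_t$, where $r_t$ is an affine function of $(\epsilon_j)_{j<t}$ and $\sum_t\mathbb Er_t^2=O(n^\iota)$. Uniformly in $U$ with $\mathbb EU(\epsilon)=0$, in $y\in\mathbb R^n$ and in $1\le k\le\log n$,*
$$\text{(i)}\quad\mathbb E\Bigl|\sum_ty_t\{U(e_t)-U(\epsilon_t)-r_t\,\mathbb EU'\}\Bigr|\le Cn^\iota\|U\|_*\|y\|_\infty,$$
$$\text{(ii)}\quad\mathbb E\Bigl|\sum_{t>k}\{U(e_t)e_{t-k}-U(\epsilon_t)\epsilon_{t-k}\}-n\gamma^-_{n,k}\,\mathbb EU'\Bigr|\le Cn^\iota\|U\|_*,$$
*where $\gamma^-_{n,k}$ is the $k$th Taylor coefficient of $\gamma_n^-$.*

*Proof.* Let $\Phi_t$ and $\Phi_t'$ be the prediction error polynomials of degree less than $t$ at $\xi$ and $\xi_n$. Write
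$$\Phi_t\psi_\xi=1+\rho_t,\qquad\Phi_t'\psi_{\xi_n}=1+\rho_t'.$$
The prediction variances $\sigma_t^2=1+\|\rho_t\|_2^2$ are bounded, and their product is $\det\Sigma$. Hence $\sum\|\rho_t\|_2^2=O(n^\iota)$.

We have $K_n=\sum_t|\Phi_t|^2/\sigma_t^2$. By Lemma B.1(c), the corresponding kernel at $\xi_n$ is at most $2K_n$ for large $n$. Lemma B.1(b,c) therefore gives
$$\sum_t\|(1+\rho_t)\gamma_n\|_2^2+\sum_t\|(1+\rho_t')\gamma_n^-\|_2^2\le C\int|\gamma_n|^2fK_n=O(1).$$
Optimality of $\Phi_t'$ implies $\|\rho_t'\|_2\le\|\rho_t+(1+\rho_t)\gamma_n\|_2$. Thus $\sum\|\rho_t'\|_2^2=O(n^\iota)$.

Now $r_t=\bar r_t+\sum_{j\ge1}r_{t,j}\epsilon_{t-j}$, where
$$\bar r_t=(\mu-\mu_n)\Phi_t'(1),\qquad\sum_jr_{t,j}z^j=\rho_t'+(1+\rho_t')\gamma_n^- .$$
Since $\sum\bar r_t^2\le C\nu_n^2K_n(0)=O(1)$, the first assertion follows. We also have $\sup_t\mathbb Ee_t^2=O(1)$ and $\mathbb Er_t^4\le C(\mathbb Er_t^2)^2$.

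For (i), expand $U(e_t)$ to second order. The sum $\sum y_t\{U'(\epsilon_t)-\mathbb EU'\}r_t$ is a martingale with $L^2$ norm at most $Cn^\iota\|U\|_*\|y\|_\infty$. The remainder is at most $\|U\|_*\|y\|_\infty\sum r_t^2$.

For (ii), use the same expansion. The sums of $U(\epsilon_t)r_{t-k}$ and of $\{U'(\epsilon_t)-\mathbb EU'\}r_t\epsilon_{t-k}$ are martingales with $L^2$ norms at most $Cn^\iota\|U\|_*$. The sums of $|r_tr_{t-k}|$ and of $r_t^2|e_{t-k}|$ have expectations $O(n^\iota)$. What remains is $\mathbb EU'\sum_{t>k}r_t\epsilon_{t-k}$.

The last sum has variance at most $C\sum\mathbb Er_t^2$ and mean $\sum_{t>k}r_{t,k}$. To evaluate this mean, note that prediction errors are orthogonal at $\xi_n$. The $k$th coefficient of $\rho_t'$ is therefore $-\langle\rho_t',z^k\rho_{t-k}'\rangle$, and these coefficients have absolute sum $O(n^\iota)$. The $k$th coefficients of $\rho_t'\gamma_n^-$ have absolute sum at most
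$$\|\gamma_n^-\|_2\sum_t\|\rho_t'\|_2=O(n^\iota).$$
Hence $\sum_{t>k}r_{t,k}=n\gamma_{n,k}^-+O(n^\iota)$. $\blacksquare$

### B.3 Total Variation Bounds

In this subsection $B:\ell^2\to\mathbb R^n$ satisfies $BB^\top\ge c_0\mathrm{Id}$, and its columns are denoted by $B_j$. The constants depend only on $c_0$ and on the stated moment and information bounds. In particular, they do not depend on $n$. Lifting a perturbation through a right inverse of $B$ is the data-processing idea behind the Fisher information inequality of Zamir (1998).

**Lemma B.3.** *If the $\epsilon_j$ are i.i.d. and satisfy Assumption 2, then for every $x\in\mathbb R^n$ and $B':\ell^2\to\mathbb R^n$,*
$$\mathrm{TV}\bigl(B\epsilon,\ x+B'\epsilon\bigr)\le C\bigl(|x|+\|B'-B\|_{HS}\bigr).$$
*When $B'=B$, the bound holds for independent coordinates with bounded variances and bounded Fisher informations for location.*

*Proof.* TV is lower semicontinuous under weak convergence, so it suffices to consider finitely many coordinates. Put $B^+=B^\top(BB^\top)^{-1}$, $z=B^+x$ and $L=B^+(B'-B)$. Then
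$$x+B'\epsilon=B\{z+(\mathrm{Id}+L)\epsilon\}.$$
We may assume $\|L\|_{HS}\le1/2$, since otherwise the bound is trivial.

Let $p_s$ be the density of $sz+(\mathrm{Id}+sL)\epsilon$ for $0\le s\le1$. Put $z_s=(\mathrm{Id}+sL)^{-1}z$ and $L_s=(\mathrm{Id}+sL)^{-1}L$. Differentiation gives
$$\|\partial_sp_s\|_{L^1}=\mathbb E\Bigl|\sum_iz_{s,i}\phi(\epsilon_i)+\sum_{i\ne j}L_{s,ij}\phi(\epsilon_i)\epsilon_j+\sum_iL_{s,ii}\{\epsilon_i\phi(\epsilon_i)-1\}\Bigr|.$$
The three sums have second moments at most $I|z_s|^2$, $(J+1)\|L_s\|_{HS}^2$ and $\operatorname{Var}(\epsilon\phi)\|L_s\|_{HS}^2$. Integrate over $s$. When $L=0$, only the first sum is present, which gives the last assertion. $\blacksquare$

**Lemma B.4.** *Let $\zeta$ and $\zeta'$ each have independent coordinates, with bounded fourth moments, bounded Fisher informations and the same square-summable means. Suppose that $\mathrm{TV}(\zeta_j,\zeta_j')\le\varepsilon\le1$ for all $j$, and that the laws agree for $j\notin S$. Then*
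$$\mathrm{TV}(B\zeta,B\zeta')\le C\Bigl(1+\sum_{j\in S}|B_j|^2\Bigr)\varepsilon^{1/4}.$$

*Proof.* Let $\Lambda=\sum_{j\in S}|B_j|^2$. At most $4\Lambda/c_0$ indices in $S$ have $|B_j|^2>c_0/4$. Change these coordinates first, at total cost at most $4\Lambda\varepsilon/c_0$.

Split the other indices of $S$ greedily into at most $1+4\Lambda/c_0$ groups $G$, each with $\sum_{j\in G}|B_j|^2\le c_0/2$. We change one group at a time.

For $j\in G$, couple $\zeta_j$ and $\zeta_j'$ maximally, independently over $j$. The differences are centered. By the Cauchy–Schwarz inequality, they have second moments at most $C\varepsilon^{1/2}$. Hence
$$x=\sum_{j\in G}B_j(\zeta_j'-\zeta_j)\quad\text{satisfies}\quad\mathbb E|x|^2\le C\varepsilon^{1/2}.$$

Conditionally on the coordinates in $G$, the laws before and after the change are translates of each other by $x$. The remaining columns satisfy $\sum_{j\notin G}B_jB_j^\top\ge(c_0/2)\mathrm{Id}$. By Lemma B.3, the conditional TV distance is at most $C|x|$. Take expectations and sum over the groups. $\blacksquare$
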